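# A Short Proof of the Optimal Encoding Bounds for Next/Previous Larger/Smaller Value Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jo, Kim, Sadakane and Satti recently determined how many bits are needed to answer all previous/next smaller/larger value queries on an array, and gave a matching data structure with constant query time. We give a short proof of both results. We encode an array by one letter per position, from an alphabet of 13 letters, so that the codes are exactly the excursions of a walk in the quarter plane. One probability distribution on the letters then gives both results. The lower bound follows from an explicit quartic polynomial and the Cauchy–Schwarz inequality. The data structure is a Shannon code for the word, together with standard indexes for balanced parentheses.

## 1. Introduction

Let $A[1..n]$ be an array over a total order. Only the relative order of the entries matters, so we take them to be real. We consider these queries:

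- $\mathrm{PSV}(j)=\max\{i<j: A[i]<A[j]\}$, or $0$ if there is no such $i$.
- $\mathrm{NSV}(j)=\min\{i>j: A[i]<A[j]\}$, or $n+1$ if there is no such $i$.
- $\mathrm{RMin}(i,j,k)$ is the $k$-th leftmost position of the minimum of $A[i..j]$, or the rightmost such position if there are fewer than $k$.

The same queries on $-A$ are called $\mathrm{PLV}$, $\mathrm{NLV}$ and $\mathrm{RMax}$.

An *encoding* must answer queries without access to $A$. Two arrays are *equivalent* for a family of queries if all their answers agree. The information-theoretic lower bound for the family is the logarithm of the number of equivalence classes. Logarithms are to base 2.

Let $\mathcal A_n$ be the class of all arrays of length $n$, and $\mathcal A'_n$ the class of those with no two consecutive entries equal.

### Previous results

Fischer and Heun [7] encoded PSV in $2n+o(n)$ bits. Fischer [6] encoded PSV and NSV in $n\log(3+2\sqrt2)+o(n)$ bits. Gawrychowski and Nicholson [8] encoded PSV and PLV on permutations in $3n+o(n)$ bits. These bounds are optimal up to lower-order terms.

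For all four queries on $\mathcal A_n$, Jo and Satti [12] used $n\log17+o(n)$ bits and Tsur [18] used $n\log13+o(n)$ bits. Jo and Kim [10] reached Tsur's bound with nearly constant query time. Jo, Kim, Sadakane and Satti [11, Theorems 1 and 2] then settled the problem as follows.

**Theorem.** *Let $\mu=6+4\sqrt2$ for the class $\mathcal A'_n$, and $\mu=7+4\sqrt2$ for the class $\mathcal A_n$.*

*(a) The families $\{\mathrm{PSV},\mathrm{NSV},\mathrm{PLV},\mathrm{NLV}\}$ and $\{\mathrm{RMin},\mathrm{RMax}\}$ have the same number $K_n$ of equivalence classes, and $\log K_n=n\log\mu-\Theta(\log n)$.*

*(b) On a word RAM with $\Theta(\log n)$-bit words, there is an encoding of $n\log\mu+o(n)$ bits that answers all six queries in constant time.*

To our knowledge, the only previous proof is that of [11].

For (a), it builds a generating tree, derives a functional equation, and transforms this into the equation for certain quarter-plane walks. It then invokes asymptotics that rest on the Denisov–Wachtel theory of random walks in cones [1].

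For (b), it turns the encoding of [10] into an auxiliary coloured tree and compresses that tree using Narayana numbers. It reconstructs two coloured heaps from the result and answers queries by tree covering. General arrays need a further reduction.

### What is new

We give a simpler proof of the whole theorem, treating both array classes at once.

1. **A direct bijection** between equivalence classes and quarter-plane excursions replaces the generating trees and functional equations. The equality of the two counts was found in [11] by generating functions.
2. **An elementary estimate** replaces the theory of walks in cones. It gives, for every $n\ge1$,
$$\frac{\mu^{n-2}}{n^{10}}\;\le\;K_n\;\le\;\frac{\sqrt2\,\mu^n}{n}.\tag{1}$$
The proof of (a) is self-contained. It does not identify the exact power of $n$, which the theorem does not require.
3. **The same code gives the data structure.** No entropy optimisation, tree covering or separate treatment of equal neighbours is needed. Apart from Kraft's inequality, the only imported result is the standard index for balanced parentheses, which [11] also uses.

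Sections 2–5 contain the proof. Section 6 shows that it also gives the bounds of [11] for all smaller query families.

**Borrowed ideas.** Our tree is the 2d-min heap of [7], and our node types refine the colours of [6]. The complementarity of the min- and max-trees is used in [8]. Tsur [18] classifies positions by whether they have right siblings. For permutations, our bijection is in the spirit of the classical bijections between twin trees and triples of non-intersecting paths [2, 4]. We also use the rotation argument of Dvoretzky and Motzkin [3], block coding as in [5, 9], and the standard technique of bounding a survival probability with a subharmonic function.

## 2. The code

Put $A[0]=-\infty$. The *min-tree* of $A$ has nodes $0,\dots,n$. The parent of $j\ge1$ is $\mathrm{PSV}(j)$, and children are ordered by position. Ancestors and descendants are always proper, and "left sibling" and "right sibling" mean the adjacent ones.

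Let $N(i)$ be the first $j>i$ with $A[j]\le A[i]$, or $n+1$ if there is none. Iterating PSV from $j$ lists the positions $i<j$ with $A[i]<\min A[i+1..j]$. Hence the descendants of $i$ are the positions strictly between $i$ and $N(i)$. It follows that the nodes are numbered in preorder, and that the right sibling of $i$, if it exists, is $N(i)$. In particular, the values of siblings are nonincreasing from left to right.

We attach two quantities to each node $j\ge1$.

- Its **level** $x_j$ is the number of ancestors of $j$ that have a right sibling.
- Its **type** is $\mathsf F$ if $j$ is a first child, $\mathsf S$ if its value is smaller than that of its left sibling, and $\mathsf E$ if the two values are equal.

Siblings have the same level, and $x_1=x_n=0$.

For $2\le j\le n$, the *min-symbol* of $j$ is its type with subscript $x_j-x_{j-1}$. We write $\pm$ for $\pm1$. Since the numbering is a preorder, these are the only possibilities:

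| Node $j$ is | Values | Symbol |
|---|---|---|
| the first child of $j-1$ | $A[j-1]<A[j]$ | $\mathsf F_+$ if $j-1$ has a right sibling, otherwise $\mathsf F_0$ |
| the right sibling of $j-1$ | $A[j-1]=A[j]$ | $\mathsf E_0$ |
| the right sibling of $j-1$ | $A[j-1]>A[j]$ | $\mathsf S_0$ |
| the right sibling of an ancestor $a$ of $j-1$ | $A[j-1]>A[a]\ge A[j]$ | $\mathsf S_-$ or $\mathsf E_-$ |

In the last row, $j-1$ is the last descendant of $a$. So $a$ is the only node on the path from $a$ to $j-1$ that has a right sibling, and the level falls by exactly one.

Thus ascents have their symbols in $U$ and descents have theirs in $D$, where
$$U=\{\mathsf F_0,\mathsf F_+\},\qquad D=\{\mathsf S_0,\mathsf S_-,\mathsf E_-\}.$$

Applying the same definitions to $-A$ gives the *max-tree*, its levels $y_j$, and the *max-symbols*. Let the *letter* $w_j$ be the pair (min-symbol of $j$, max-symbol of $j$). The **code** of $A$ is the word $w_2\cdots w_n$ over the alphabet
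$$\Sigma=(U\times D)\cup(D\times U)\cup\{(\mathsf E_0,\mathsf E_0)\}.$$
An array lies in $\mathcal A'_n$ exactly when its code avoids the *tie letter* $(\mathsf E_0,\mathsf E_0)$. When working with $\mathcal A'_n$, we delete this letter from $\Sigma$.

The *step* of a letter is its pair of subscripts. A word is an **excursion** if its steps, taken from $(0,0)$, stay in $\mathbb Z_{\ge0}^2$ and end at $(0,0)$. The code of an array is an excursion, since its walk is $(x_j,y_j)$ for $j=1,\dots,n$.

Here is an example. The last row is defined in the next section.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $A[j]$ | 2 | 5 | 3 | 2 | 2 | 4 | 1 | 6 |
| min-symbol | | $\mathsf F_+$ | $\mathsf S_0$ | $\mathsf E_-$ | $\mathsf E_0$ | $\mathsf F_+$ | $\mathsf S_-$ | $\mathsf F_0$ |
| max-symbol | | $\mathsf S_0$ | $\mathsf F_+$ | $\mathsf F_+$ | $\mathsf E_0$ | $\mathsf S_-$ | $\mathsf F_0$ | $\mathsf S_-$ |
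| $B[j]$ | 0 | 3 | 4 | 2 | 2 | 3 | 1 | 0 |

## 3. Equivalence classes are excursions

We first read the answers off the code. Let $B[j]$ be $3x_j$, $3x_j+1$ or $3x_j+2$ according as $j$ has type $\mathsf F$, $\mathsf S$ or $\mathsf E$. Then $B[1]=0$, and the min-symbols determine $B$. Define
$$L(j,v)=\max\{i\le j: B[i]\le v\},\qquad R(j,v)=\min\{i\ge j: B[i]\le v\},$$
where $R(j,v)=n+1$ if there is no such $i$. Write $\mathrm{RMin}_B$ for the query RMin on $B$.

**Lemma 1.** *Each PSV, NSV or RMin query on $A$ can be answered with $O(1)$ evaluations of $B[\cdot]$, $L$, $R$ and $\mathrm{RMin}_B$.*

*Proof.* Consider a node $p$ with children. Let $h$ be their level and $r$ the last of them. The array $B$ has the following shape.

1. The first child $p+1$ has $B=3h$. Each later child has $B=3h+1$ or $3h+2$.
2. Every other position in $[p+1,r]$ descends from a child that has a right sibling, so it has $B\ge3h+3$.
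3. The positions strictly between $r$ and $N(p)$ descend from $r$, so they have $B\ge3h$. The first of them, if any, is the first child of $r$ and has $B=3h$.
4. If $N(p)\le n$, then $N(p)$ is the right sibling of the lowest ancestor of $r$ that has one. Its level is $h-1$, so it has $B\le3h-1$.

Hence from any child $j$ of $p$ we can compute $h=\lfloor B[j]/3\rfloor$ and
$$p=L(j,3h)-1,\qquad r=R(j+1,3h)-1,\qquad N(p)=R(j,3h-1).\tag{2}$$

*PSV.* The answer to $\mathrm{PSV}(j)$ is $p$.

*NSV.* Let $q=R(j+1,3h+1)$. If $q\le r$, then $q$ is the first later sibling of type $\mathsf S$, and $\mathrm{NSV}(j)=q$. Otherwise all later siblings have value $A[j]$. Then $\mathrm{NSV}(j)=N(p)$, because either $N(p)=n+1$ or $A[N(p)]\le A[p]<A[j]$.

*RMin.* Consider $\mathrm{RMin}(i,j,k)$. All minima of $A[i..j]$ have the same parent $p<i$, and every position in $[i,j]$ descends from $p$. So the children of $p$ have level $h=\lfloor\min B[i..j]/3\rfloor$. By items 1 and 2, the first child of $p$ in $[i,j]$ is $s=R(i,3h+2)$. Compute $r$ from $s$ by (2), and put $t=\min(j,r)$.

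The children of $p$ in $[i,j]$ are those in $[s,t]$. Their values are nonincreasing and drop exactly at nodes of type $\mathsf S$. So the leftmost minimum is
$$m=\max\bigl(s,\,L(t,3h+1)\bigr).$$
The other minima are the children of $p$ in $[m+1,t]$. They have $B=3h+2$, and the rest of that interval has larger $B$. Therefore the answer is $m$ if $k=1$ or $R(m+1,3h+2)>t$. Otherwise it is $\mathrm{RMin}_B(m+1,t,k-1)$. ∎

**Lemma 2.** *Every excursion $w_2\cdots w_n$ is the code of an array.*

*Proof.* Among the min-symbols, regard subscript $+$ as an opening parenthesis and subscript $-$ as a closing one. These parentheses are balanced because the word is an excursion. For each $j$ whose min-symbol has type $\mathsf S$ or $\mathsf E$, prescribe a left sibling
$$a(j)=\begin{cases}j-1&\text{if the subscript is }0,\\ i-1&\text{if the subscript is }-\text{ and matches the }\mathsf F_+\text{ at position }i.\end{cases}$$
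Do the same for the max-symbols.

Starting from $A[1]=0$, we choose $A[2],A[3],\dots$ so that in both trees each node has its prescribed type and left sibling. Appending an entry does not change these data for earlier nodes.

If $w_j$ is the tie letter, put $A[j]=A[j-1]$. Otherwise, by symmetry, assume $w_j\in D\times U$, and let $a=a(j)$.

Every position strictly between $a$ and $j$ descends from $a$ in the min-tree. Indeed, if $a<j-1$, then $a+1$ has type $\mathsf F$ and so is a child of $a$. Each $k$ with $a+1<k<j$ is either a child of $k-1$ or a sibling of $a(k)$, and $a(k)>a$ because parentheses nest. The claim follows by induction on $k$.

Let $p$ be the parent of $a$. For type $\mathsf E$ put $A[j]=A[a]$. For type $\mathsf S$ choose any value with $A[p]<A[j]<A[a]$. All entries strictly between positions $p$ and $j$ are at least $A[a]$. So $j$ has parent $p$, left sibling $a$, and the prescribed type.

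Moreover $A[j]\le A[a]\le A[j-1]$. The first inequality is strict for type $\mathsf S$, and the second is strict for $\mathsf E_-$. So $j$ has type $\mathsf F$ in the max-tree, as prescribed.

Finally we check the subscripts in the finished array, using the table in Section 2. A node $j$ of type $\mathsf S$ or $\mathsf E$ gets subscript $0$ exactly when $a(j)=j-1$, as prescribed. A node $i$ of type $\mathsf F$ gets subscript $+$ exactly when $i-1=a(j)$ for some $j>i$. Every opening parenthesis is matched, so this happens exactly when the prescribed symbol is $\mathsf F_+$. ∎

**Corollary 3.** *For either query family in part (a) of the theorem, the code gives a bijection from the equivalence classes to the excursions of length $n-1$.*

*Proof.* By Lemma 1, applied to $A$ and to $-A$, the code determines RMin and RMax.

These determine the other four queries. For example, $\mathrm{PSV}(j)$ is the largest $i<j$ with $\mathrm{RMin}(i,j,n)\ne j$, and $\mathrm{NSV}(i)$ is the smallest $j>i$ with $\mathrm{RMin}(i,j,1)\ne i$, with the usual defaults.

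The four queries in turn determine the code. PSV gives the min-tree, and a node $j$ with left sibling $a$ has type $\mathsf S$ exactly when $\mathrm{NSV}(a)=j$. The max-tree is symmetric.

So two arrays are equivalent exactly when they have the same code. By Lemma 2, every excursion occurs as a code. ∎

## 4. Counting: proof of (a)

Give a symbol with subscript $d$ the weight $(\sqrt2)^{d}$, and give a letter the product of the weights of its two symbols. Both $U$ and $D$ have total weight $1+\sqrt2$. So $\Sigma$ has total weight $2(1+\sqrt2)^2=6+4\sqrt2$ without the tie letter, and one more with it. In both cases the total is $\mu$.

Divide the weights by $\mu$ to get a probability distribution $\pi$ on letters, and extend $\pi$ multiplicatively to words. The subscripts in an excursion sum to zero, so
$$\pi(w)=\mu^{-m}\quad\text{for every excursion }w\text{ of length }m.\tag{3}$$
Let $q_m$ be the probability that $m$ independent random letters form an excursion. By Corollary 3 and (3),
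$$K_n=\mu^{n-1}q_{n-1}.$$
The next lemma therefore proves (1), and with it part (a).

**Lemma 4.** *For all $m\ge0$,*
$$\frac1{\mu\,(m+1)^{10}}\le q_m\le\frac{\sqrt2\,\mu}{m+1}.$$

*Proof. Upper bound.* Let $\sigma=(\mathsf S_-,\mathsf F_0)$. This letter has step $(-1,0)$ and probability $1/(\sqrt2\mu)$. For each excursion of length $m$ and each of its $m+1$ factorisations $uv$, form the word $v\sigma u$. Along this word, the first coordinate first attains its minimum just after the inserted $\sigma$. So the word determines $u$ and $v$, and all these words are distinct. Their total probability is $(m+1)\,q_m\,\pi(\sigma)$, which is at most $1$.

*Lower bound.* The nonzero steps have the following probabilities.

| Step | $(1,0)$, $(0,1)$ | $(-1,0)$, $(0,-1)$ | $(1,-1)$, $(-1,1)$ |
|---|---|---|---|
| Letters per step | 1 | 2 | 2 |
| Probability of each step | $\sqrt2/\mu$ | $\sqrt2/\mu$ | $2/\mu$ |

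Let $p_s(z)$ be the probability that the first $s$ steps stay in the quadrant and end at $z$. Opposite steps are equally likely, so a lattice path and its reverse have the same probability. Cutting an excursion at its midpoint gives
$$q_{2s}=\sum_z p_s(z)^2.$$

For $z=(x,y)$, put $X=x+1$, $Y=y+1$ and
$$f(z)=XY(X+Y)^2.$$
In the directions $d=(1,0)$, $(0,1)$ and $(1,-1)$, the second differences $f(z+d)+f(z-d)-2f(z)$ are respectively
$$6XY+4Y^2,\qquad 6XY+4X^2,\qquad -2(X+Y)^2.$$
So from any point of the quadrant, the expected change of $f$ in one step is
$$\frac{\sqrt2\,(4X^2+12XY+4Y^2)-4(X+Y)^2}{\mu}\ \ge\ 0.\tag{4}$$
A step that leaves the quadrant lands on $x=-1$ or $y=-1$, where $f=0$. Discarding such steps loses nothing, so $\sum_zp_s(z)f(z)$ is nondecreasing in $s$. It is therefore at least $f(0,0)=4$.

The function $p_s$ is supported on the $(s+1)^2$ points of $\{0,\dots,s\}^2$, and $f\le4(s+1)^4$ there. By Cauchy–Schwarz,
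$$16\le\Bigl(\sum_zp_s(z)f(z)\Bigr)^2\le q_{2s}\cdot16\,(s+1)^{10}.$$
Thus $q_{2s}\ge(s+1)^{-10}$. Appending the letter $(\mathsf F_0,\mathsf S_0)$, whose step is zero, gives $q_{2s+1}\ge q_{2s}/\mu$. ∎

## 5. The data structure: proof of (b)

### Storing the code

**Lemma 5.** *The code can be stored in $n\log\mu+O(n\log\log n/\log n)$ bits so that any $O(\log n)$ consecutive letters can be read in constant time.*

*Proof.* Cut the code into blocks of $b=\lceil(\log n)/10\rceil$ letters, and store an incomplete last block explicitly. By Kraft's inequality, there is a prefix code that gives each $v\in\Sigma^b$ a codeword of $\lceil\log(1/\pi(v))\rceil$ bits. Concatenate the codewords of the blocks. By (3), this takes at most $n\log\mu+n/b$ bits.

Every letter has probability at least $1/(\sqrt2\mu)>2^{-5}$, so codewords have at most $5b$ bits. A table with $2^{5b}=O(\sqrt n)$ entries decodes them.

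To locate the codewords, store the absolute offset of every $b$-th one. For each other codeword, store its offset from the preceding sampled one in $O(\log b)$ bits. The offsets take $O(n\log\log n/\log n)$ bits in all. ∎

### Answering queries

The *parenthesis string* $P$ of an ordered tree has an opening parenthesis where a depth-first traversal enters a node, and a closing one where it leaves. A node is identified with its opening parenthesis, and the root has depth 1. The *excess* $e(t)$ is the number of opening minus closing parentheses in $P[1..t]$.

We use the following standard result [13, 14, 15, 17]. See [16] for a unified treatment.

**Fact.** *For a tree with $O(n)$ nodes there is an index of $o(n)$ bits with the following property. Given constant-time access to any $O(\log n)$ consecutive symbols of $P$, it computes each of these in constant time:*

- *the excess at a position, and the minimum excess in an interval;*
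- *the parenthesis matching a given one;*
- *the ancestor of a node at a given depth;*
- *the rank of a node among its siblings, and the $k$-th child of a node.*

By Lemma 1, it suffices to support $B[\cdot]$, $L$, $R$ and $\mathrm{RMin}_B$. We do this by drawing $B$ as an excess sequence.

Put $B[0]=B[n+1]=0$ and $\delta_j=B[j]-B[j-1]$, so that $|\delta_j|\le5$. For $j=1,\dots,n+1$, write $6+\delta_j$ opening parentheses followed by $6-\delta_j$ closing ones. Enclose the result in one more pair and call it $P$. At the positions $t_j=12j+1$ we have
$$e(t_j)=2B[j]+1,$$
and between $t_{j-1}$ and $t_j$ the excess first rises and then falls. In particular, $P$ is the parenthesis string of a tree with $O(n)$ nodes.

We store the index for $P$, but not $P$ itself. Away from the ends, $\delta_j$ depends only on $w_{j-1}$ and $w_j$. So a table of $o(n)$ bits translates $b+1$ consecutive letters into $12b$ consecutive symbols of $P$. We store the first and last $O(\log n)$ symbols explicitly. Lemma 5 then provides the access that the Fact requires.

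The operations are implemented as follows.

- **Access.** $B[j]=(e(t_j)-1)/2$.
- **$L(j,v)$ and $R(j,v)$.** The only nontrivial case is $0\le v<B[j]$. Take the ancestor at depth $2v+2$ of the node opened at $t_j+1$, and let its parentheses be at positions $o<c$. Then $o-1$ and $c$ are the nearest positions on either side of $t_j$ with excess at most $2v+1$. The excess rises and then falls between consecutive $t_i$, so rounding these two positions outward to positions of the form $t_i$ gives $t_{L(j,v)}$ and $t_{R(j,v)}$.
- **$\mathrm{RMin}_B(i,j,k)$.** The minimum excess on $[t_i,t_j]$ is $2v+1$, where $v=\min B[i..j]$. It is attained exactly at the positions $t_m$ with $i\le m\le j$ and $B[m]=v$. These are the closing parentheses of consecutive siblings. The first and last correspond to $m=R(i,v)$ and $m=L(j,v)$. Let their ranks among their siblings be $\rho$ and $\rho'$. Select the sibling of rank $\min(\rho+k-1,\rho')$, and return the $m$ for which it closes at $t_m$.

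Thus PSV, NSV and RMin take constant time. A second index, built from the max-symbols of the same stored code, handles PLV, NLV and RMax. The total space is $n\log\mu+o(n)$ bits. This completes the proof of the theorem. ∎

## 6. The other query families

The same proof gives the remaining bounds of [11]. Up to reversing and negating the array, the table lists every nonempty subfamily of the four queries. For each entry $\mu$, the information-theoretic lower bound is $n\log\mu-\Theta(\log n)$, and $n\log\mu+o(n)$ bits suffice for constant query time.

| Queries | Permutations | $\mathcal A'_n$ | $\mathcal A_n$ |
|---|---|---|---|
| PSV | $4$ | $4$ | $4$ |
| PSV, NSV | $4$ | $2+2\sqrt2$ | $3+2\sqrt2$ |
| PSV, NLV | $8$ | $8$ | $8$ |
| PSV, PLV | $8$ | $8$ | $9$ |
| PSV, NSV, PLV | $8$ | $4+4\sqrt2$ | $5+4\sqrt2$ |
| all four | $8$ | $6+4\sqrt2$ | $7+4\sqrt2$ |

**Dropping NSV, NLV, or both.** The formula for PSV in (2) does not distinguish types $\mathsf S$ and $\mathsf E$. So replacing every min-symbol $\mathsf E_-$ by $\mathsf S_-$ preserves PSV, PLV and NLV. Conversely, PSV and PLV determine the modified min-symbols, since a tie occurs at $j$ exactly when neither query returns $j-1$. Dropping NSV therefore amounts to deleting the min-symbol $\mathsf E_-$. Likewise, dropping NLV deletes the max-symbol $\mathsf E_-$.

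Let $\alpha=1$ if the min-symbol $\mathsf E_-$ is deleted, and $\alpha=\sqrt2$ otherwise. Define $\beta$ likewise for the max-symbols. Give min- and max-symbols with subscript $d$ the weights $\alpha^d$ and $\beta^d$. The total weight is $\mu=2(1+\alpha)(1+\beta)$, plus $1$ if the tie letter is allowed.

The steps $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$ now have weights $\alpha$, $\beta$ and $\alpha\beta$. Since $\alpha,\beta\ge1$ and $\alpha\beta\le2$, the expected change of $f$ computed in (4) is still nonnegative. The rest of Sections 4 and 5 changes only in its constants.

**PSV and NSV alone.** Keep only the min-symbols. Their total weight is $2(1+\alpha)$, plus $1$ if $\mathsf E_0$ is allowed. In Lemma 2, realise type $\mathsf F$ by any value $A[j]>A[j-1]$. The walk is now one-dimensional and symmetric, and the proof of Lemma 4 works with $f(x)=x+1$.

**Permutations.** Their codes are exactly the excursions with no symbol of type $\mathsf E$, because for these Lemma 2 can always choose a new value. This is the case $\alpha=\beta=1$ without ties. Here PSV determines the min-symbols and hence NSV, and the converse follows by reversal. The same holds for PLV and NLV. This gives the first column.

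**PSV alone, or PSV and NLV.** Replacing $A[i]$ by the lexicographic rank of $(A[i],-i)$ preserves both queries. So these two rows reduce to permutations.
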